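\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hk}{\,\lrcorner\,}

\begin{document}

\title{Darboux integrability of multidimensional second order PDEs: classification, intermediate integrals and the Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the scalar $2^{nd}$ order PDEs in $n\ge3$ independent variables which are integrable by the method of Darboux, with no assumption on the form of the equation or on the order of its integrals. Locally, such an equation either belongs to one of two series of determinantal Monge-Amp\`ere equations (MAEs), or describes the $(n-2)$-parameter families of solutions of a canonically associated Darboux integrable system in two independent variables. We also show that, outside a special class, one general intermediate integral of any order forces a complete family of first order ones. Finally, for MAEs of Goursat type whose distribution has symplectic rank at least $4$, we prove that the linearized Cauchy problem is $C^\infty$ well posed if and only if the method of Monge applies.
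\end{abstract}

\noindent\textbf{MSC Classification:} 53D10, 35A30, 58A15, 35L15

\tableofcontents

\section{Introduction}

\subsection{Intermediate integrals, the methods of Monge and Darboux, and MAEs}

Consider a scalar $2^{nd}$ order PDE
\begin{equation}\label{pde}
F(x^i,z,p_i,p_{ij})=0,\qquad p_i=z_{x^i},\quad p_{ij}=z_{x^ix^j},\quad i,j=1,\dots,n.
\end{equation}
For $n=2$, the classical way to integrate it is to find two functions $I_1,I_2$ of $x$, $z$ and the derivatives of $z$ which are constant along one family of characteristics. Every solution then satisfies a relation $\Phi(I_1,I_2)=0$, and the Cauchy problem reduces to ordinary differential equations. Monge used first derivatives only, whereas Darboux \cite{Dar} allowed derivatives of any order. The planar theory is highly developed: see \cite{G1}, the approach through the linearized equation in \cite{SZ,AK,JA}, the hyperbolic systems of \cite{BGH}, and their description as quotients by Lie groups in \cite{AFV}.

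The basic notion makes sense for every $n$. We call \emph{general intermediate integral} of \eqref{pde} a set of $n$ independent functions on some prolongation of the equation whose restrictions to every solution are dependent. Such functions are necessarily constant along a characteristic direction (Lemma \ref{direction}). The equation is \emph{Darboux integrable} if it has two general intermediate integrals with different directions.

Much less is known for $n\ge3$. Goursat \cite{G2} introduced the MAEs $\det\|p_{ij}-b_{ij}(x,z,p)\|=0$ and studied their first order integrals; see also \cite{MM}. The extension of Darboux's method is the subject of Parsons' memoir \cite{Par}, and characteristic invariants in many variables are considered in \cite{KZ}. Dini \cite{Dini} and Tsarev \cite{Ts} extended the Laplace transformation to some linear equations. Fairlie and Leznov \cite{FL} solved the homogeneous complex Monge-Amp\`ere and complex Bateman equations implicitly. To our knowledge, no classification was available for any $n\ge3$.

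Our starting point is the paper \cite{AAMP} of Alekseevsky, Alonso-Blanco, Manno and Pugliese, whose language we use. Let $(M,\C)$ be a contact manifold of dimension $2n+1$, with contact form $\theta$ and $\omega=d\theta|_\C$. Equation \eqref{pde} is a hypersurface $\E$ in the bundle $M^{(1)}$ of Lagrangian planes $L\subset\C_m$. Its symbol at $L$ is an element of $S^2L$, defined up to a factor and called the \emph{conformal metric}. The equations of Goursat type are the hypersurfaces
\[
\E_\D=\{L\mid L\cap\D\ne0\},
\]
where $\D\subset\C$ is an $n$-dimensional distribution. It is shown in \cite{AAMP} that their conformal metric is $(L\cap\D)\vee(L\cap\D^\perp)$, and that the method of Monge solves the Cauchy problem when $\D$ or $\D^\perp$ has $n$ independent first integrals.

This leaves three questions. Which equations are Darboux integrable when $n\ge3$? Do integrals of higher order give anything new? Are the first integrals a mere device, or are they needed for the smooth Cauchy problem to be well posed?

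\subsection{Main results and description of the paper}

In Section \ref{s2} we study hypersurfaces of a Lagrangian Grassmannian whose conformal metric is $X\vee Y$, with $X,Y$ independent. The vectors $X,Y$ and their first derivatives along the hypersurface span a space of dimension at least $n+2$. We call the hypersurface \emph{planar} if equality holds.

In Section \ref{s3} we write the linearized equation as $XY+A+\nu$, with $A$ a vector field. A general intermediate integral along $X$ forces $A\equiv(j-1)[X,Y]$ modulo $X,Y$, for an integer $j\ge1$. Two such conditions are compatible only if the linearization acts along a foliation by surfaces, as it does for the homogeneous complex MAE (cf.\ \cite{BK}). We call such equations \emph{foliated}.

Sections \ref{s4} and \ref{s5} describe the two kinds of foliated equations, and Section \ref{s6} completes the classification. The main results are as follows.

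\begin{itemize}
\item A $2^{nd}$ order PDE in $n\ge3$ variables is Darboux integrable if and only if it is locally contact equivalent to one of the following (Theorem \ref{main}):
\begin{gather}
\det\big\|z_{x^iy^j}\big\|_{i,j=1,\dots,r}=0,\qquad 4\le2r\le n;\tag{I}\label{I}\\
\det\big\|z_{x^i},\,z_{x^iy^1},\dots,z_{x^iy^r}\big\|_{i=0,\dots,r}=0,\qquad 5\le2r+1\le n;\tag{II}\label{II}
\end{gather}
(III) the equation $\E_N$ of the $(n-2)$-parameter families of integral surfaces of a regular Darboux integrable hyperbolic system $N$ of class $n+1$.

In (I) and (II) the remaining independent variables are parameters. In (III) the system $N$ is determined by the equation.

\item The same list, with $N$ not required to be Darboux integrable, gives all foliated equations (Theorem \ref{foliated}). It contains every equation with a general solution of d'Alembert type (Proposition \ref{dalembert}).

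\item An equation with conformal metric $X\vee Y$ and non-planar fibres has a general intermediate integral of some order if and only if it is swept out by an $(n-1)$-parameter family of first order intermediate integrals (Theorem \ref{oneside}).

\item If $\omega|_\D$ has rank at least $4$, the linearized Cauchy problem for $\E_\D$ is $C^\infty$ well posed if and only if $\D$ or $\D^\perp$ has $n$ independent first integrals (Theorem \ref{cauchy}).
\end{itemize}

Thus (I) and (II) are the only Darboux integrable equations that do not come from two independent variables. We do not list the two-variable systems themselves, of which new families are still being found \cite{Sta}. Nor do we classify equations with a single general intermediate integral when the fibres are planar or the metric has rank one.

\medskip\noindent\textbf{\large Notations and conventions:}

\smallskip\noindent
Throughout, $n\ge3$. All objects are real or complex analytic, manifolds are connected, and conformal metrics do not vanish. Statements are local near a generic point, and we shrink domains without mention. A real equation with complex conjugate characteristics is covered through its complexification. Indices $i,j,k$ run from $1$ to $n$ and $a,b,c$ from $3$ to $n$, unless otherwise stated, and repeated indices are summed. We write $X\cdot\vartheta$ for the Lie derivative and $Y_f\in\C$ for the Hamiltonian field of $f$, defined by $Y_f\hk d\theta\equiv df$ modulo $\theta$.

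\section{Hypersurfaces of the Lagrangian Grassmannian with decomposable conformal metric}\label{s2}

\subsection{Adapted frames and planar hypersurfaces}

Let $(V,\omega)$ be a symplectic space of dimension $2n$. Let $\mathrm E$ be a hypersurface of its Lagrangian Grassmannian with conformal metric $X\vee Y$, where $X,Y\in L$ are independent. Put $\Pi=\langle X,Y\rangle$.

An \emph{adapted frame} is a basis $\{e_i,e^i\}$ of $V$, depending on $L\in\mathrm E$, which is symplectic ($\omega(e_i,e^j)=\delta_i^j$) and satisfies $L=\langle e_i\rangle$, $e_1=X$, $e_2=Y$. Write
\begin{equation}\label{frame}
de_i=\varphi_i^je_j+\pi_{ij}e^j,\qquad de^i=\psi^{ij}e_j-\varphi^i_je^j,
\end{equation}
with $\pi,\psi$ symmetric. Then
\begin{equation}\label{mc}
d\pi_{ij}=\varphi_i^k\wedge\pi_{kj}+\varphi_j^k\wedge\pi_{ik},\qquad
d\varphi_i^j=\varphi_i^k\wedge\varphi_k^j+\pi_{ik}\wedge\psi^{kj}.
\end{equation}
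The $\pi_{ij}$ identify the tangent space of the Grassmannian with $S^2L^*$. Hence $\pi_{12}=0$ on $\mathrm E$, and the other $\pi_{ij}$, $i\le j$, form a coframe.

Let $O\subset V$ be spanned by $X$, $Y$ and their first derivatives at $L$. By \eqref{frame}, $O$ projects onto $V/L$, so $\dim O\ge n+2$.

\begin{definition}
The hypersurface $\mathrm E$ is \textbf{planar} if $\dim O=n+2$.
\end{definition}

\subsection{A characterization of hypersurfaces of Goursat type}

\begin{theorem}\label{fibre}
Suppose that
\begin{equation}\label{star}
\varphi_1^a\equiv0\ \bmod\ \pi_{11},\pi_{1b},\qquad \varphi_2^a\equiv0\ \bmod\ \pi_{22},\pi_{2b}.
\end{equation}
Then exactly one of the following holds.
\begin{enumerate}
\item $\mathrm E$ is planar, and has an adapted frame with $\varphi_1^a=\varphi_2^a=\psi^{ab}=0$.
\item $\mathrm E$ is not planar, and is an open part of $\{L\mid L\cap D\neq0\}$ for an $n$-plane $D$ with $\operatorname{rank}\omega|_D\ge4$.
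\end{enumerate}
\end{theorem}

\begin{proof}
The equation $d\pi_{12}=0$ reads
\[
\varphi_2^1\wedge\pi_{11}+\varphi_2^a\wedge\pi_{1a}+\varphi_1^2\wedge\pi_{22}+\varphi_1^a\wedge\pi_{2a}=0.
\]
By Cartan's lemma and \eqref{star},
\begin{align*}
\varphi_2^1&=h\pi_{11}+S^{12}\pi_{22}+S^{1b}\pi_{2b},&\varphi_2^a&=S^{2a}\pi_{22}+(S^{ab}+G^{ab})\pi_{2b},\\
\varphi_1^2&=h'\pi_{22}+S^{12}\pi_{11}+S^{2b}\pi_{1b},&\varphi_1^a&=S^{1a}\pi_{11}+(S^{ab}-G^{ab})\pi_{1b},
\end{align*}
with $S$ symmetric and $G$ skew. Put $S^{11}=S^{22}=0$. Replacing $e^i$ by $e^i+S^{ij}e_j$ subtracts $\pi_{ik}S^{kj}$ from $\varphi_i^j$, so we may assume $S=0$.

Suppose $G=0$. Then $O=\langle e_1,e_2,e^1,\dots,e^n\rangle$. By \eqref{mc}, $\pi_{1k}\wedge\psi^{ka}=\pi_{2k}\wedge\psi^{ka}=0$. So $\psi^{ba}$ lies both in $\langle\pi_{11},\pi_{1c}\rangle$ and in $\langle\pi_{22},\pi_{2c}\rangle$, and vanishes.

Suppose $G\ne0$. Modulo $\pi_{22},\pi_{2c}$, equations \eqref{mc} give
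\[
d\varphi_2^a\equiv-hG^{ab}\pi_{11}\wedge\pi_{1b},\qquad d(G^{ab}\pi_{2b})\equiv hG^{ab}\pi_{11}\wedge\pi_{1b}.
\]
The left sides are equal, so $h=0$. Symmetrically $h'=0$. Therefore
\begin{align*}
dX&=\varphi_1^1X+\pi_{11}e^1+\pi_{1b}(e^b-G^{ab}e_a),\\
dY&=\varphi_2^2Y+\pi_{22}e^2+\pi_{2b}(e^b+G^{ab}e_a).
\end{align*}
The maps $L\mapsto[X]$ and $L\mapsto[Y]$ to $\mathbb PV$ thus have rank $n-1$. The affine tangent spaces to their images are
\[
D=\langle X,\,e^1,\,e^b-G^{ab}e_a\rangle,\qquad\langle Y,\,e^2,\,e^b+G^{ab}e_a\rangle=D^\perp.
\]
So $D$ is constant along the fibres of both maps. The tangent spaces of these fibres span $T\mathrm E$, hence $D$ is constant. Finally $X\in L\cap D$, $\operatorname{rank}\omega|_D=2+\operatorname{rank}G\ge4$, and $O=D+D^\perp$ has dimension at least $n+4$.
\end{proof}

\section{The linearization of a $2^{nd}$ order PDE and its general intermediate integrals}\label{s3}

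\subsection{Contact forms and characteristic directions}

Let $\E^{(k)}$ and $\E^{(\infty)}$ be the prolongations of $\E$. By the Cauchy-Kowalewski theorem, every point of $\E^{(k)}$ is the jet of a solution. Let $\K$ be the field of germs of meromorphic functions of finite order on $\E^{(\infty)}$. A \emph{total vector field} is a $\K$-linear combination of the total derivatives. These fields generate a ring $\DD$ of differential operators, and we write $\bar Q$ for the principal symbol of $Q\in\DD$.

The \emph{contact forms} are the $1$-forms which vanish on total vector fields. They form a left $\DD$-module $\Theta$, with $X\cdot\vartheta=X\hk d\vartheta$. For $\theta=dz-p_idx^i$ one has the standard description
\[
\Theta=\DD\cdot\theta\simeq\DD/\DD\Delta,\qquad\Delta=\sum_{i\le j}F_{p_{ij}}D_iD_j+F_{p_i}D_i+F_z .
\]
Here $\Delta$ is the linearization of $\E$, and $\bar\Delta$ is the conformal metric. Every nonzero $\vartheta\in\Theta$ equals $Q\cdot\theta$ with $\bar Q$ not divisible by $\bar\Delta$. We call the order of $Q$, and $\bar Q$ modulo $\bar\Delta$, the order and the symbol of $\vartheta$.

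That intermediate integrals require a decomposable symbol is classical. We need the following version.

\begin{lemma}\label{direction}
The functions of a general intermediate integral are annihilated by a total vector field $X\neq0$, unique up to a factor. Its symbol $\bar X$ divides $\bar\Delta$, and $X\cdot\vartheta=0$ for some nonzero $\vartheta\in\Theta$.
\end{lemma}

\begin{proof}
Take a minimal subset $I_0,\dots,I_s$, $s\le n-1$, whose differentials are dependent modulo $\Theta$. Then $\vartheta=dI_0-\sum_{l=1}^s\lambda_l\,dI_l$ is a nonzero contact form for suitable $\lambda_l$.

Let $X\ne0$ be a total vector field annihilating $I_1,\dots,I_s$, and hence $I_0$. The form $X\cdot\vartheta=-\sum X(\lambda_l)\,dI_l$ is contact, so it vanishes by minimality. Writing $\vartheta=Q\cdot\theta$ as above, we get $XQ=P\Delta$ for some $P$. Since $\bar\Delta$ does not divide $\bar Q$, the linear form $\bar X$ divides $\bar\Delta$. The fields $X$ form a space of dimension $n-s$, and $\bar\Delta$ has at most two linear factors. Thus $s=n-1$.
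\end{proof}

Conversely, $n$ independent functions annihilated by a nonzero total vector field form a general intermediate integral.

\subsection{Foliated equations}

From now on the conformal metric is $X\vee Y$, with $X,Y$ independent and defined on $\E$. We regard them as total vector fields and write
\begin{equation}\label{AB}
\Delta=XY+A+\nu=YX+B+\nu,\qquad Z=[X,Y]=B-A,
\end{equation}
where $A,B$ are total vector fields and $\nu\in\K$. Congruences between total vector fields are understood modulo $\Pi=\langle X,Y\rangle$.

We have $X\cdot Y\cdot\theta=-A\cdot\theta-\nu\theta$, and similarly for $B$. So rescaling $X$, $Y$ or $\theta$ multiplies the classes of $A$ and $B$ by a common factor, and the next definition is contact invariant.

\begin{definition}
The equation $\E$ is \textbf{foliated} if $A\equiv B\equiv0$.
\end{definition}

In this case $\Pi$ is integrable on every solution, and $\Delta$ differentiates only along its leaves. For linear equations this condition goes back to Dini (see \cite[Section 2]{Ts}).

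Trivialize $\C$ by a contact chart, and choose adapted frames on the fibres $\E_m$. Then \eqref{frame} defines forms on $\E$. Let $\eta^i,\theta_i$ be the combinations of $dx^i,dp_i$ dual to $e_i,e^i$. Since $dx^i$ and $dp_i$ are closed,
\begin{equation}\label{str}
\begin{gathered}
d\theta=\eta^i\wedge\theta_i,\qquad d\theta_j=\eta^i\wedge\pi_{ij}+\varphi_j^i\wedge\theta_i,\\
d\eta^j=\eta^i\wedge\varphi_i^j+\theta_i\wedge\psi^{ij}.
\end{gathered}
\end{equation}
In particular $\theta_i=e_i\cdot\theta$. Forms generated by $\theta,\eta^i,\theta_i$ are called \emph{semibasic}; $\pi_{12}$ is one of them.

The fibres of $\E^{(1)}\to\E$ are affine spaces over the symmetric tensors $T_{ijk}$ with $T_{12k}=0$. Translation by $T$ adds to the total vector $e_k$ the vertical vector $v$ with $\pi_{ij}(v)=T_{ijk}$.

\begin{lemma}\label{third}
If $jA\equiv(j-1)B$ for some $j\ge2$, in particular if $\E$ is foliated, then the fibres of $\E$ satisfy \eqref{star}.
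\end{lemma}

\begin{proof}
Translation by $T$ adds to $X$ a vertical vector $v$, which is arbitrary subject to $\pi_{22}(v)=\pi_{2b}(v)=0$. It therefore adds $v\hk d\theta_2=\varphi_2^i(v)\theta_i$ to $X\cdot\theta_2$, and $-\varphi_2^a(v)e_a$ to the class of $A$. This change depends only on the components $T_{1ik}$. The change of $B$ depends only on the components $T_{2ik}$, which are independent of the former. Both changes must then vanish, and this is \eqref{star}.
\end{proof}

\subsection{An arithmetic condition on the linearization}

\begin{proposition}\label{integer}
Suppose that $(X+\mu)Q\in\DD\Delta$ for some $\mu\in\K$ and $Q\notin\DD\Delta$. Then
\[
A\equiv(j-1)Z,\qquad B\equiv jZ\qquad\text{for an integer } j\ge1.
\]
\end{proposition}

\begin{proof}
We may assume that $\bar Q$ is not divisible by $\bar X\bar Y$. Write $(X+\mu)Q=P\Delta$. Then $\bar Q=\bar P\bar Y$, and $\bar X$ does not divide $\bar P$. Put $Q=PY+R$, where $R$ has lower order than $Q$. Cancelling $PXY$, we get
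\[
[X,P]\,Y+XR+\mu Q=PA+P\nu .
\]
Let $\delta$ be the derivation of the algebra of symbols induced by $[X,\cdot\,]$. Then $\delta\bar X=0$ and $\delta\bar Y=\bar Z$. The terms of the order of $Q$ give
\[
\bar Y\,(\delta\bar P+\mu\bar P)=\bar P\bar A\quad\bmod\ \bar X.
\]
Write $\bar P=\bar Y^{j-1}P_0$ modulo $\bar X$, with $P_0\notin(\bar X,\bar Y)$. Divide by $\bar Y^{j-1}$ and reduce modulo $\bar Y$. We find that $\big((j-1)\bar Z-\bar A\big)P_0$ belongs to the prime ideal $(\bar X,\bar Y)$. Hence $A\equiv(j-1)Z$, and $B=A+Z\equiv jZ$.
\end{proof}

\begin{corollary}\label{dfol}
A Darboux integrable equation is foliated.
\end{corollary}

\begin{proof}
By Lemma \ref{direction}, the two directions are the factors $X,Y$ of the metric. The first integral gives $B\equiv jZ$. The second, on exchanging $X$ and $Y$, gives $B\equiv-(j'-1)Z$. Since $j+j'-1>0$, we get $Z\equiv0$, and so $A\equiv B\equiv0$.
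\end{proof}

Suppose that the general solution is given, as in d'Alembert's formula, by two arbitrary functions of two different sets of $n-1$ arguments and finitely many of their derivatives. Varying these functions leads to the hypothesis of the next statement.

\begin{proposition}\label{dalembert}
Suppose that on every solution through an open set of $\E^{(1)}$ there are independent vector fields $X_1,X_2$ and linear differential operators $R_1,R_2$ with the following property: $R_l$ maps the first integrals of $X_l$ to solutions of the linearized equation, not all zero. Then $\E$ is foliated.
\end{proposition}

\begin{proof}
On such a solution $\Delta R_l=P_lX_l$, and we may assume that $\bar X_l$ does not divide $\bar R_l$. So $\bar X_l$ divides $\bar\Delta$, and we can take $X_1=X$, $X_2=Y$. Then $\bar P_1=\bar Y\bar R_1$ is not divisible by $\bar X$. Taking formal adjoints gives $X^*P_1^*=R_1^*\Delta^*$.

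Up to terms in $\Pi$ and of order zero, $\Delta^*=XY-B=YX-A$. The proof of Proposition \ref{integer} is algebraic and applies to $\Delta^*$. It gives $B\equiv-(j-1)Z$ and, symmetrically, $A\equiv(j'-1)Z$. Thus $(j+j'-1)Z\equiv0$, and $A\equiv B\equiv0$.
\end{proof}

\begin{lemma}\label{finite}
Every nonzero element of a finite dimensional $X$-invariant subspace of $\Theta$ has symbol divisible by $\bar Y$.
\end{lemma}

\begin{proof}
Otherwise $\bar X^k\bar Q$ is never divisible by $\bar X\bar Y$, and the forms $X^kQ\cdot\theta$ have unbounded order.
\end{proof}

\section{MAEs of type $\E_\D$: first integrals, normal forms and the Cauchy problem}\label{s4}

In this section $\omega|_\D$ has constant rank $2r\ge4$. The distribution $K=\D\cap\D^\perp$ then has rank $n-2r$. We work on the open part of $\E_\D$ where $L\cap\D=\langle X\rangle$ and $L\cap\D^\perp=\langle Y\rangle$ are distinct lines. By \eqref{frame}, the map $L\mapsto([X],[Y])$ is a submersion of each fibre to $\mathbb P\D_m\times\mathbb P\D_m^\perp$.

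\subsection{The linearization in terms of the curvature of $\D$}

Let $R\colon\Lambda^2\D\to TM/\D$ be induced by the Lie bracket, and define $R'$ in the same way for $\D^\perp$. Put $U=\D\cap X^\perp$ and $U'=\D^\perp\cap Y^\perp$. For $w\in U$ we have $R(X,w)\in\C/\D$.

The form $\theta_2$ annihilates $\D$. So, for any lift of $w$, we have $d\theta_2(X,w)=-\omega(Y,R(X,w))$. Comparing with $X\cdot\theta_2=-A\cdot\theta-\nu\theta$, and arguing symmetrically for $B$, we obtain
\begin{equation}\label{curv}
\begin{aligned}
\omega(A,w)&=\omega(Y,R(X,w)),&&w\in U,\\
\omega(B,w)&=\omega(X,R'(Y,w)),&&w\in U'.
\end{aligned}
\end{equation}
These formulas determine $A$ and $B$ modulo $\Pi$, because $L\cap U^\perp=L\cap(\D^\perp+\langle X\rangle)=\Pi$, and likewise for $U'$.

\begin{proposition}\label{monge}
The following conditions are equivalent:
\begin{enumerate}
\item $A\equiv0$;
\item $\D$ has $n$ independent first integrals;
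\item $\Delta=(X+\mu)(Y+\lambda)$ for some functions $\lambda,\mu$.
\end{enumerate}
Moreover, if $A$ and $B$ are everywhere collinear modulo $\Pi$, then $A\equiv0$ or $B\equiv0$.
\end{proposition}

\begin{proof}
$1\Rightarrow2$. The pair $(X,Y)$ fills an open set, and $\C/\D$ is dual to $\D^\perp$. So \eqref{curv} gives $R(X,w)=0$ for $w\in U$. Each component $\varrho$ of $R$ therefore satisfies $(X\hk\varrho)\wedge(X\hk\omega)=0$ on $\D$, for all $X\in\D$. Two linear maps with pointwise dependent values are proportional if one of them has rank at least $2$. Hence $\varrho$ is a multiple of $\omega|_\D$, and $\D'=\D+[\D,\D]$ has rank $n+1$.

If a form $\sigma$ annihilates $\D'$, then $d\sigma\equiv\theta\wedge\gamma$ modulo the annihilator of $\D'$. Differentiating and restricting to $\D$ gives $(\omega\wedge\gamma)|_\D=0$. As $2r\ge4$, this forces $\gamma|_\D=0$. So $\D'$ is integrable.

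$2\Rightarrow3$. Let $\mathcal F$ be spanned by the differentials of the first integrals. It does not contain $\theta$, since $\C$ has no integral manifolds of dimension $n+1$. So $\mathcal F\oplus\langle\theta\rangle$ is the annihilator of $\D$. The contact forms in $\mathcal F$ are then the multiples of a single form $\vartheta=\theta_2+\lambda\theta$. As $X\in\D$, the contact form $X\cdot\vartheta$ lies in $\mathcal F$, and so equals $-\mu\vartheta$ for some $\mu$. The operator $(X+\mu)(Y+\lambda)$ annihilates $\theta$ and has the symbol of $\Delta$, hence equals $\Delta$.

$3\Rightarrow1$ is clear.

For the last claim, suppose that neither class vanishes identically. Fix $m,X,Y$ for which the right sides of \eqref{curv} are nonzero functionals on $U$ and $U'$. Let $W$ be the sum of their kernels. Then $\Pi\subset W\subset\Pi^\perp$. Since $U\cap U'=K$,
\[
\dim W\ge2(n-1)-(n-2r)-2\ge n .
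\]
So $W^\perp/\Pi$ has at most half the dimension of the symplectic space $\Pi^\perp/\Pi$. A generic Lagrangian plane $L\supset\Pi$ therefore meets $W^\perp$ only in $\Pi$. Such a plane belongs to $\E_\D$ and has the same $X$ and $Y$. If $A$ and $B$ were collinear there, $A$ would lie in $L\cap W^\perp=\Pi$, a contradiction.
\end{proof}

\subsection{Normal forms}

The next result is in the spirit of Lie's theory of reciprocal function groups. We give a direct proof.

\begin{proposition}\label{normal}
Both $\D$ and $\D^\perp$ have $n$ independent first integrals if and only if $\E_\D$ is locally contact equivalent to \eqref{I} or \eqref{II}. The number of common first integrals is $n-2r$ for \eqref{I} and $n-2r-1$ for \eqref{II}.
\end{proposition}

\begin{proof}
Let $f_i$ be first integrals of $\D$, and $g_i$ of $\D^\perp$. The fields $Y_{f_i}$ span $\D^\perp$, and the $Y_{g_i}$ span $\D$. If $Y_f(g)=0$, then $[Y_f,Y_g]\in\langle Y_f,Y_g\rangle$ \cite[Section 4.1]{AAMP}. Hence $[\D,\D^\perp]\subset\D+\D^\perp$.

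Let $H=\ker df$ and $\tilde H=\ker dg$. These are the derived distributions of $\D$ and $\D^\perp$. The Jacobi identity gives
\[
[H,\D^\perp]\subset H+\D^\perp,\qquad[\tilde H,\D]\subset\tilde H+\D,
\]
and then shows that $H+\tilde H$ is integrable. Let $t=(t^1,\dots,t^l)$ be its first integrals. Since $\D+\D^\perp$ has rank $n+2r$ and $H\not\subset\C$, we have $l=n-2r-1$ or $l=n-2r$.

\smallskip\noindent
\emph{First case: $l=n-2r-1$.} Then $H\cap\tilde H=K\subset\C$. So $\theta=\alpha+\beta$ with $\alpha\in\langle df_i\rangle$ and $\beta\in\langle dg_i\rangle$, and neither is zero modulo $dt$.

The distribution $\D^\perp$ descends to a distribution of rank $2r$ on $M/H$, which has dimension $2r+1+l$. It is annihilated by $\alpha$ and $dt$. Thus, modulo $dt$, $\alpha$ is proportional to a form on $M/H$. By Pfaff's theorem with parameters, it is a combination of $dx^0,\dots,dx^r$, where the $x^i$ and the ratios of the coefficients are functions on $M/H$.

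Similarly, $\beta$ is a combination of $dz,dy^1,\dots,dy^r$ modulo $dt$. After rescaling,
\[
\theta=dz-p_i\,dx^i-q_j\,dy^j-\tau\,dt\qquad(0\le i\le r,\ 1\le j\le r).
\]
This expression has $n+1$ differentials, so it defines a contact chart. The functions $x^i$, $p_i/p_0$, $t$ are $n$ first integrals of $\D$. The condition $L\cap\D\neq0$ is then \eqref{II}.

\smallskip\noindent
\emph{Second case: $l=n-2r$.} The fields $Y_{t^s}$ span $K$. By the bracket property above, $K$ is integrable and preserves $\D$ and $\D^\perp$. On $M/K$ take coordinates $f^\alpha,g^\beta,t,u$, with $\alpha,\beta=1,\dots,2r$, where $(f^\alpha,t)$ are first integrals of $\D$ and $(g^\beta,t)$ of $\D^\perp$.

The distributions $\D^\perp/K$ and $\D/K$ are spanned by fields
\[
U_\alpha=\partial_{f^\alpha}+a_\alpha\partial_u,\qquad\tilde U_\beta=\partial_{g^\beta}+b_\beta\partial_u .
\]
The bracket $[U_\alpha,\tilde U_\beta]$ is a multiple of $\partial_u$ lying in their span, so it is zero. Choose nonzero brackets $Z_1=[U_\alpha,U_{\alpha'}]$ and $Z_2=[\tilde U_\beta,\tilde U_{\beta'}]$. Then $Z_1$ commutes with every $\tilde U$, and $Z_2$ with every $U$. In particular $[Z_1,Z_2]=0$, so $Z_2=\chi Z_1$ with $\chi$ independent of $u$.

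The field $[\tilde U_\beta,Z_2]=(\partial_{g^\beta}\log\chi)Z_2$ commutes with every $U$. Hence $\chi=\chi_1(f,t)\chi_2(g,t)$. Now $\chi_1Z_1=\chi_2^{-1}Z_2$ commutes with all $U$ and $\tilde U$, and we choose $u$ so that this field is $\partial_u$.

Then $a_\alpha,b_\beta$ do not depend on $u$. For fixed $t$, the closed form $d(a_\alpha df^\alpha+b_\beta dg^\beta)$ has no mixed terms. It is therefore the sum of a symplectic form in the $f$'s and one in the $g$'s. By Darboux's theorem with parameters, after rescaling,
\[
\theta=dz-p_i\,dx^i-q_j\,dy^j-\tau\,dt\qquad(1\le i,j\le r),
\]
where $x,p,t$ are first integrals of $\D$. The condition $L\cap\D\ne0$ is \eqref{I}.

\smallskip
Conversely, in these charts $\D^\perp$ has the first integrals $y,q,t$ for \eqref{I} and $z,y,q,t$ for \eqref{II}.
\end{proof}

\subsection{The converse of the method of Monge}

Here we work over $\mathbb R$. Let $t$ be a function vanishing at a given point. The Cauchy problem for a linear operator $P$ is \emph{$C^\infty$ well posed} there if the following holds in some neighbourhood: for every small $\tau$ and every $f\in C_0^\infty$ vanishing for $t<\tau$, the equation $Pv=f$ has a unique smooth solution vanishing for $t<\tau$.

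We use the theorem of Ivrii, Petkov and H\"ormander \cite{IP,Hor}. If this problem is well posed, then the subprincipal symbol of $P$ is real at every double characteristic over the point whose Hamilton map has no nonzero real eigenvalue.

\begin{theorem}\label{cauchy}
Let $\operatorname{rank}\omega|_\D\ge4$. The following conditions are equivalent:
\begin{enumerate}
\item $\D$ or $\D^\perp$ has $n$ independent first integrals;
\item $\E_\D$ has a general intermediate integral of some order;
\item at every point of every analytic solution, the Cauchy problem for the linearized equation is $C^\infty$ well posed for some non-characteristic $t$.
\end{enumerate}
If they hold, then 3 holds for all smooth solutions and all non-characteristic $t$.
\end{theorem}

\begin{proof}
$1\Rightarrow2$ is clear. Under condition 1, $\Delta$ is a product of two real first order operators, by Proposition \ref{monge}. Both are transversal to any non-characteristic hypersurface. Integrating along their flows proves 3 and the last assertion.

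For the converse implications it suffices, by Proposition \ref{monge}, to show that $A$ and $B$ are collinear modulo $\Pi$. Under condition 2 this follows from Lemma \ref{direction} and Proposition \ref{integer}.

Assume 3, and suppose that $A$ and $B$ are independent modulo $\Pi$ at a point of a solution. Choose a covector $\xi$ there which annihilates $X$, $Y$ and $Z=B-A$, but not $A$. It is a double characteristic. The image of its Hamilton map is spanned by the Hamiltonian vectors of $\bar X$ and $\bar Y$. These lie in the kernel of the map, because $\xi(Z)=0$. So the Hamilton map is nilpotent. But the subprincipal symbol at $\xi$ is $\sqrt{-1}\,\xi(A+\tfrac12Z)$, which is not real. This contradicts the theorem quoted above.
\end{proof}

\section{PDEs $\E_N$ associated with hyperbolic systems and their intermediate integrals}\label{s5}

\subsection{Definition of $\E_N$}

Following \cite{BGH}, a (Pfaffian) \textbf{hyperbolic system of class $s$} is a Pfaffian system $\I$ of rank $s$ on a manifold $N$ of dimension $s+4$, of the following form. It is spanned by two forms $\sigma_1,\sigma_2$ and its derived system $\I'$, of rank $s-2$, and
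\[
d\sigma_1\equiv\Omega_1,\qquad d\sigma_2\equiv\Omega_2\quad\bmod\ \I,
\]
where $\Omega_1,\Omega_2$ are decomposable and $\Omega_1\wedge\Omega_2\not\equiv0$. Thus $\ker\I=H_1\oplus H_2$, where $H_1$ and $H_2$ are the kernels of $\Omega_2$ and $\Omega_1$ in $\ker\I$. The integral manifolds of interest are surfaces, so $N$ is a system in two independent variables.

For $\sigma\in\I'$ we can write
\[
d\sigma\equiv\alpha\wedge\sigma_1+\beta\wedge\sigma_2\quad\bmod\ \I'.
\]
Differentiation gives $\alpha\wedge\Omega_1+\beta\wedge\Omega_2\equiv0$ modulo $\I$. Hence $\alpha$ divides $\Omega_1$ and $\beta$ divides $\Omega_2$. We call $\sigma$ \emph{regular} if $\alpha$ and $\beta$ are both nonzero modulo $\I$, and we call $N$ \textbf{regular} if such a $\sigma$ exists. Every prolongation of a hyperbolic system is regular, as one sees by taking $\sigma=\sigma_1+\sigma_2$.

Let $N$ be regular of class $n+1$. Let $\widehat N$ be the bundle of $3$-dimensional subspaces $W\subset\I$ which meet $\I'$ in a line spanned by a regular element. It has dimension $4n-1$. For a basis $\sigma_0,\eta^3,\dots,\eta^n$ of $\I'$, the space $W$ is spanned by
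\[
\theta=\sigma_0-p_a\eta^a,\qquad\theta_1=\sigma_1-p_{1a}\eta^a,\qquad\theta_2=\sigma_2-p_{2a}\eta^a,
\]
and $p_a,p_{1a},p_{2a}$ are fibre coordinates. Let $\eta^1,\eta^2$ be the forms $\alpha,\beta$ of $\theta$. Then
\begin{equation}\label{hat}
\begin{aligned}
d\theta&\equiv\eta^i\wedge\theta_i&&\bmod\ \theta,\\
d\theta_1&\equiv\eta^1\wedge\pi_{11}+\eta^a\wedge\pi_{1a}&&\bmod\ W,\\
d\theta_2&\equiv\eta^2\wedge\pi_{22}+\eta^a\wedge\pi_{2a}&&\bmod\ W.
\end{aligned}
\end{equation}
Here $\theta_a,\pi_{1a},\pi_{2a}$ equal $dp_a,dp_{1a},dp_{2a}$ modulo forms from $N$, and the $4n-1$ forms which appear are a coframe.

So $\theta$ has class $2n+1$, and defines a contact structure on a local quotient $M$ of $\widehat N$. Each $W$ determines the isotropic plane $\Pi_W=\{\theta=\theta_i=\eta^a=0\}$ in $TM$. We define
\[
\E_N=\{L\in M^{(1)}\mid L\supset\Pi_W\text{ for some }W\in\widehat N\}.
\]

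\begin{proposition}\label{EN}
Locally, $\E_N$ is a foliated $2^{nd}$ order PDE with planar fibres. Its solutions correspond to the generic $n$-dimensional submanifolds of $N$ which are foliated by integral surfaces of $\I$.
\end{proposition}

\begin{proof}
The planes containing $\Pi_W$ are, in a chart,
\[
L=\{\theta=\theta_1=\theta_2=\theta_a-s_{ab}\eta^b=0\},\qquad s_{ab}=s_{ba}.
\]
Replace $\theta_a$ by $\theta_a-s_{ab}\eta^b$, which preserves \eqref{hat}. Contract \eqref{hat} with vectors that are vertical over $M$, and compare with \eqref{str}. On such vectors $\pi_{12}=\varphi_1^a=\varphi_2^a=0$. The remaining $\pi_{ij}$ are independent, since the $\pi_{ab}$ contain $ds_{ab}$. Hence $(W,s)\mapsto L$ is an immersion onto a hypersurface with metric $e_1\vee e_2$ and planar fibres. By \eqref{hat}, the contact forms $Y\cdot\theta_1$ and $X\cdot\theta_2$ lie in $W$. So the equation is foliated.

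On a solution, $W$ vanishes and the $\eta^i$ form a coframe. The solution therefore immerses in $N$, and $\eta^a=0$ defines a foliation of it by integral surfaces.

Conversely, let $S\subset N$ be foliated by integral surfaces. Assume that $W=\I\cap(TS)^0$ belongs to $\widehat N$ and that $\eta^1\wedge\eta^2\ne0$ on the leaves; this is the genericity condition. Then $W$ lifts $S$ to $\widehat N$. On the lift $\theta=\theta_1=\theta_2=0$, and the $\eta^i$ form a coframe. Now $d\theta=0$ gives $\theta_a=s_{ab}\eta^b$ with $s$ symmetric. So the lift projects to a solution.
\end{proof}

\subsection{Reconstruction of $N$ from $\E_N$}

\begin{theorem}\label{planar}
A foliated equation with planar fibres is locally $\E_N$, for a regular hyperbolic system $N$ of class $n+1$. The system is unique up to local diffeomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{third} and Theorem \ref{fibre}, we can make $\varphi_1^a,\varphi_2^a,\psi^{ab}$ semibasic. Put
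\[
W=\langle\theta,\theta_1,\theta_2\rangle,\qquad\I=W+\langle\eta^a\rangle .
\]
The system $\I$ is canonical: it consists of the semibasic forms vanishing on $O\cap\Pi^\perp=\langle e_1,e_2,e^a\rangle$. For $\E_N$ it is the system we started from. This proves uniqueness.

By \eqref{str}, $d\eta^a\equiv\Xi^a$ modulo $\I$, where $\Xi^a$ is a $2$-form in $\eta^1,\eta^2,\theta_b$. After changing $\pi_{11},\pi_{1b},\pi_{22},\pi_{2b}$ by semibasic forms, we also have, modulo $W$,
\begin{align*}
d\theta_1&\equiv\eta^1\wedge\pi_{11}+\eta^b\wedge\pi_{1b}+R^{ab}\theta_a\wedge\theta_b,\\
d\theta_2&\equiv\eta^2\wedge\pi_{22}+\eta^b\wedge\pi_{2b}+\tilde R^{ab}\theta_a\wedge\theta_b,
\end{align*}
with $R,\tilde R$ skew. The terms $\eta^2\wedge\theta_a$ in the first line and $\eta^1\wedge\theta_a$ in the second are absent because $B\equiv A\equiv0$.

Differentiate the first line and reduce modulo $\I,\eta^1,\pi_{11},\pi_{22}$. Since $d\theta_a\equiv\eta^2\wedge\pi_{2a}+\varphi_a^c\wedge\theta_c$, we obtain
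\[
0\equiv\Xi^b\wedge\pi_{1b}+2R^{ab}\,\eta^2\wedge\pi_{2a}\wedge\theta_b+\cdots .
\]
Each omitted term contains two factors $\theta_c$, and all of them vanish when $R=\tilde R=0$. The coefficient of $\eta^2\wedge\pi_{2a}\wedge\theta_b$ gives $R=0$. Symmetrically, $\tilde R=0$.

What remains says that $\Xi^b\equiv0$ modulo $\eta^1$. Symmetrically, $\Xi^b\equiv0$ modulo $\eta^2$. So $\Xi^b$ is a multiple of $\eta^1\wedge\eta^2$. It vanishes because $d\eta^b(X,Y)=-\eta^b(Z)=0$.

We have proved \eqref{hat}, together with $d\theta\equiv d\eta^a\equiv0$ modulo $\I$. The Cartan system of $\I$ is therefore $\I+\langle\eta^1,\eta^2,\pi_{11},\pi_{22}\rangle$, of rank $n+5$. So $\I$ descends to a hyperbolic system on a quotient $N$ of $\E$. Its derived system is $\langle\theta,\eta^a\rangle$, and $\theta$ is regular.

By \eqref{hat}, the map $\E\to\widehat N$ defined by $W$ is a submersion. It matches the forms $\theta$, so it identifies the two contact manifolds, and $\Pi_W=\langle X,Y\rangle\subset L$. Thus $\E\subset\E_N$, and the dimensions are equal.
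\end{proof}

\subsection{Intermediate integrals of $\E_N$}

The $k$-th prolongation $N^{(k)}$ is a hyperbolic system $\I^{(k)}$ of class $n+1+2k$ \cite{BGH}. Its characteristic distributions are denoted by $H_1^{(k)},H_2^{(k)}$. We call $N$ \textbf{Darboux integrable} if, for each of the two, the number of independent first integrals is unbounded as $k\to\infty$.

This is the usual notion, which asks for two first integrals of each distribution with differentials independent on the other one. Indeed, two such integrals $I,J$ generate infinitely many by repeated differentiation with respect to $I$. Conversely, two integrals of different positive orders have the required property.

\begin{theorem}\label{transfer}
The equation $\E_N$ has a general intermediate integral with direction $X$ if and only if the number of independent first integrals of $H_1^{(k)}$ is unbounded. Hence $\E_N$ is Darboux integrable if and only if $N$ is.
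\end{theorem}

\begin{proof}
The jets of the leaves define maps $\rho_k\colon\E_N^{(\infty)}\to N^{(k)}$, which send $X$ into $H_1^{(k)}$ and $Y$ into $H_2^{(k)}$. The space $\rho_k^*\I^{(k)}$ contains the forms $\eta^a$, $X^i\cdot\theta$ and $Y^i\cdot\theta$ for $0\le i\le k+1$. These are $n+1+2k$ independent forms, so $\rho_k^*$ is injective on $\I^{(k)}$. Every $1$-form on $N^{(k)}$ lies in $\I^{(k+1)}$ modulo two forms that are independent on $\Pi$. Hence each $\rho_k$ is a submersion.

Thus $n$ independent first integrals of $H_1^{(k)}$ pull back to a general intermediate integral. For the converse, let $\vartheta\neq0$ be a contact form with $X\cdot\vartheta=0$.

\smallskip\noindent
\emph{Step 1: large invariant subspaces.} Let $\Theta_0$ be the span of all $X^i\cdot\theta$ and $Y^i\cdot\theta$. It is stable under $X$ and $Y$, because the equation is foliated. Let $\Theta_m$ be obtained by applying at most $m$ of the fields $e_a$ to $\Theta_0$. The monomials not divisible by $\bar X\bar Y$ give a basis of $\Theta$, so
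\[
\Theta_m/\Theta_{m-1}\simeq S^m(L/\Pi)\otimes\Theta_0 .
\]
On this quotient $X$ acts by the Leibniz rule, its action on $L/\Pi$ being the Lie bracket. Therefore the $\Theta_0$-components of the leading part of $\vartheta$ span a nonzero finite dimensional $X$-invariant subspace $T_0\subset\Theta_0$.

Since $[X,Y]\in\Pi$, the spaces $T_{i+1}=T_i+Y\cdot T_i$ are also $X$-invariant. By Lemma \ref{finite}, $Y$ raises the order of their nonzero elements. So $\dim T_i\to\infty$.

\smallskip\noindent
\emph{Step 2: passage to first integrals.} The argument is familiar from control theory (cf.\ \cite{AMP}). Let $y^\alpha$ be coordinates on $N^{(k)}$. Let $T$ be the largest $X$-invariant subspace of the $\K$-span of the $dy^\alpha$ which annihilates $X$. For large $k$ it contains any given $T_i$. It suffices to show that $H_1^{(k)}$ has at least $\dim T$ independent first integrals.

Let $H_1^{(k)}=\langle X_0,X_1\rangle$, and rescale $X$ so that it projects to $X_0+vX_1$. The functions $v,Xv,X^2v,\dots$ are fibre coordinates on the successive prolongations, so they are independent of one another and of $y$. For $\zeta\in T$, the coefficient of $dv$ in $X\cdot\zeta$ is $\zeta(X_1)$. Hence $T$ annihilates $X_1$, and so also $X_0$.

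The space $T$ is computed by repeatedly passing from a subspace $T'$ to $\{\zeta\in T'\mid X\cdot\zeta\in T'\}$, which is a linear operation. So it has an echelon basis $dy^\alpha+c^\alpha_\beta\,dy^\beta$ whose coefficients depend only on $y,v,Xv,\dots$. Invariance expresses each $X(c^\alpha_\beta)$ as a function of $y$, $v$ and the $c$'s. If $X^iv$, $i\ge0$, were the highest of these variables occurring in the $c$'s, then $X^{i+1}v$ would occur on one side only. So the $c$'s depend only on $y$.

Thus $T$ is a Pfaffian system on $N^{(k)}$, invariant under $X_0+vX_1$ for every $v$. It annihilates all iterated brackets of $X_0$ and $X_1$, and the Frobenius theorem gives the first integrals.
\end{proof}

\section{Classification of Darboux integrable PDEs}\label{s6}

\subsection{Equations with two general intermediate integrals}

\begin{theorem}\label{foliated}
A $2^{nd}$ order PDE in $n\ge3$ variables is foliated if and only if, near a generic point, it is contact equivalent to \eqref{I}, to \eqref{II}, or to $\E_N$ for a regular hyperbolic system $N$ of class $n+1$.
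\end{theorem}

\begin{proof}
Let $\E$ be foliated. By Lemma \ref{third}, Theorem \ref{fibre} applies to its fibres. If they are planar, use Theorem \ref{planar}. Otherwise $\E=\E_\D$ with $\operatorname{rank}\omega|_\D\ge4$. Since $A\equiv B\equiv0$, both $\D$ and $\D^\perp$ have $n$ first integrals by Proposition \ref{monge}, and Proposition \ref{normal} applies. The converse follows from Propositions \ref{monge}, \ref{normal} and \ref{EN}.
\end{proof}

\begin{theorem}\label{main}
A $2^{nd}$ order PDE in $n\ge3$ variables is Darboux integrable if and only if, near a generic point, it is contact equivalent to \eqref{I}, to \eqref{II}, or to $\E_N$ for a regular Darboux integrable hyperbolic system $N$ of class $n+1$. The three cases are mutually exclusive, and $r$ and $N$ are determined by the equation.
\end{theorem}

\begin{proof}
Necessity follows from Corollary \ref{dfol} and Theorems \ref{foliated} and \ref{transfer}. Sufficiency follows from Proposition \ref{normal} and Theorem \ref{transfer}.

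Only $\E_N$ has planar fibres, and it determines $N$ by Theorem \ref{planar}. In the other cases the lines $X$ and $Y$ sweep out $\D$ and $\D^\perp$. These determine $r$ and the number of common first integrals, which separates \eqref{I} from \eqref{II}.
\end{proof}

\subsection{Equations with one general intermediate integral}

A \textbf{complete intermediate integral} of $\E$ is a function $\Phi(m,s)$ of $m\in M$ and $s=(s_1,\dots,s_{n-1})$, with $d_m\Phi|_\C\ne0$, such that locally
\[
\E=\bigcup_s\{L\mid d_m\Phi(\cdot,s)|_L=0\}.
\]
Each $\Phi(\cdot,s)$ is then a first order intermediate integral in the sense of \cite{AAMP}.

\begin{theorem}\label{oneside}
Let $\E$ have conformal metric $X\vee Y$, with $X,Y$ independent, and non-planar fibres. Then $\E$ has a general intermediate integral of some order if and only if it has a complete intermediate integral.
\end{theorem}

\begin{proof}
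Let $\Phi$ be a complete intermediate integral. The pairs $(L,s)$ with $d_m\Phi|_L=0$ form a manifold of the same dimension as $\E$, so the $s_l$ become functions on $\E$. Put $s_0=\Phi(m,s)$. Then $ds_0-\sum\Phi_{s_l}ds_l=d_m\Phi$ is a nonzero semibasic contact form. So $s_0,\dots,s_{n-1}$ is a general intermediate integral.

Conversely, suppose there is a general intermediate integral with direction $X$. Let $j$ be given by Proposition \ref{integer}.

\smallskip\noindent
\emph{Step 1: $\Delta$ factorizes.} If $Z\equiv0$ or $j\ge2$, then Lemma \ref{third} and Theorem \ref{fibre} give $\E=\E_\D$ with $\operatorname{rank}\omega|_\D\ge4$. By Proposition \ref{monge}, $A\equiv0$ or $B\equiv0$. In either case $Z\equiv0$, so $A\equiv0$, and the same proposition factorizes $\Delta$.

Let now $j=1$ and $Z\not\equiv0$. Then $A\equiv0$, and $\Delta=(X+\mu)(Y+\lambda)-h$ for some $h\in\K$. Suppose $h\ne0$, and perform a Laplace transformation. The form $(Y+\lambda)\cdot\theta$ generates $\Theta$, and its annihilator is generated by
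\[
\Delta_1=h(Y+\lambda)h^{-1}(X+\mu)-h .
\]
Indeed, $Q(Y+\lambda)=P\Delta$ gives $Ph=R(Y+\lambda)$ with $R=P(X+\mu)-Q$, whence $Q=Rh^{-1}\Delta_1$. Now $\Delta_1=XY-Z$ up to terms in $\Pi$ and of order zero. Proposition \ref{integer}, applied to $\Delta_1$, gives $-Z\equiv(j_1-1)Z$ with $j_1\ge1$, which is impossible. So $\Delta=(X+\mu)(Y+\lambda)$ in all cases.

\smallskip\noindent
\emph{Step 2: $\vartheta=\theta_2+\lambda\theta$ is a form on $\E$.} The coefficients of
\[
X\hk d\theta_2=-\lambda\theta_1-\mu\theta_2-\nu\theta
\]
are functions on $\E^{(1)}$. They are affine in the third order coordinates, and involve only the $T_{1ik}$. The factorization gives $X(\lambda)=\nu-\lambda\mu$, so $X(\lambda)$ contains no fourth derivatives. The derivatives $T_{11ik}$ with $i,k\ne2$ are free. Hence $\lambda$ is a function on $\E$.

\smallskip\noindent
\emph{Step 3: construction of $\Phi$.} The equation $\vartheta=0$ descends to a contact structure on a quotient $\mathcal P$ of $\E$. Since $X\cdot\vartheta=-\mu\vartheta$, the functions on $\mathcal P$ are annihilated by $X$. In the span of their differentials, the contact forms make up an $X$-invariant subspace of codimension at most $n-1$. These forms have order at most $2$. By Lemma \ref{finite}, the subspace has dimension at most $1+(n-1)$. So $\dim\mathcal P\le2n-1$.

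For a vertical vector $v$, we have $v\hk d\vartheta\equiv-\pi_{22}(v)\eta^2-\pi_{2b}(v)\eta^b$ modulo contact forms. So each fibre $\E_m$ maps to $\mathcal P$ with rank at least $n-1$. Its image is an integral manifold, because $\vartheta$ is semibasic. Hence $\dim\mathcal P=2n-1$, and the images are Legendrian.

Choose a contact chart of $\mathcal P$, with form $ds_0-\sum\lambda_l\,ds_l$, in which these images are graphs $s_0=\Phi(m,s)$, $\lambda_l=\Phi_{s_l}$. Then $\vartheta$ is proportional to $d_m\Phi$. So every $L\in\E$ satisfies $d_m\Phi|_L=0$ for some $s$. Comparing dimensions shows that $\Phi$ is a complete intermediate integral.
\end{proof}

\subsection{Examples}

\begin{example}
Equations \eqref{I} and \eqref{II} are split forms of the homogeneous complex MAE and of the equation of Levi degenerate hypersurfaces. Their solutions can be written with two arbitrary functions of $n-1$ variables (cf.\ \cite{FL}). Let $w=(w^1,\dots,w^{r-1})$, and let $t$ denote the parameters. One eliminates $w$ between $f_w+g_w=0$ and, respectively,
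\[
z=f(x,w,t)+g(y,w,t)\qquad\text{or}\qquad f(x,w,t)+g(z,y,w,t)=0 .
\]
\end{example}

\begin{example}
Consider hypersurfaces $u=z(x,y,p,q)$ in the space of $1$-jets which are foliated by solutions of the Liouville equation $u_{xy}=e^u$. Put
\[
X=\partial_x+\rho\,\partial_p+e^z\partial_q,\qquad Y=\partial_y+e^z\partial_p+\sigma\,\partial_q,
\]
where $\rho=(p-z_x-e^zz_q)/z_p$ and $\sigma=(q-z_y-e^zz_p)/z_q$. Then $Xz=p$ and $Yz=q$. The condition $[X,Y]=0$ reduces to the single equation
\[
Y(\rho)=p\,e^z ,
\]
which is quasilinear of second order in four variables. With $w=\sigma-q^2/2$, the functions $y,w,Yw,Y^2w$ form a general intermediate integral of order $3$ with direction $X$. There is a symmetric one with direction $Y$. This equation is of type (III).
\end{example}

\begin{example}
For an integer $k\ge1$, consider
\[
z_{x^1x^2}+x^2z_{x^2x^3}=k\,z_{x^3}
\]
(for $k=1$ this is the example of \cite[Section 3]{Ts}). It is of Goursat type with $\operatorname{rank}\omega|_\D=2$, and $X=\partial_1+x^2\partial_3$, $Y=\partial_2$. The functions $x^2$, $x^3-x^1x^2$ and $\partial_2^{k+1}z$ form a general intermediate integral with direction $X$. Here $A=kZ$ and $B=(k+1)Z$ with $Z\not\equiv0$, so $\Delta$ has no first order factors. Thus every $j\geq2$ occurs in Proposition \ref{integer}. Moreover, the rank condition in Theorem \ref{cauchy} and the non-planarity in Theorem \ref{oneside} cannot be dropped.
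\end{example}

\end{document}
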